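\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\Dt}{\widetilde{\mathcal D}}
\newcommand{\Dh}{\widehat{\mathcal D}}
\newcommand{\Gh}{\widehat{\mathbb G}}
\newcommand{\SL}{\mathrm{SL}_{\pm}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Coxeter 3-polytopes with at most seven right vertices]{The real projective deformation spaces of Coxeter 3-polytopes with at most seven right vertices}
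\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cG$ be a labeled combinatorial $3$-polytope with $f$ facets and $e_2$ edges of order $2$, and let $\cC(\cG)$ be the deformation space of projective Coxeter polytopes realizing it. Call a vertex right if it lies on exactly three edges, all of order $2$.

We prove that if the Coxeter graph of $\cG$ is connected and $\cG$ has at most seven right vertices, then $\cC(\cG)$ is empty or a smooth manifold of dimension $3f-e_2-9$. Only the right vertices in a combinatorially defined core need to be counted. Orderable polytopes have empty core, so the result contains the smoothness theorem of Choi and Park. The number seven is optimal: we construct a compact hyperbolic Coxeter $3$-polytope with eight right vertices whose deformation space is not a topological manifold at the hyperbolic point. The main tool is a version of Cauchy's count of sign changes in which each edge carries two signs.
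\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Write $\mathbb S^3$ for the sphere of rays in $\R^4$, with its group $\SL(4,\R)$ of projective automorphisms. A \textit{Coxeter $3$-polytope} is a properly convex polytope in $\mathbb S^3$ with a linear reflection in each facet, chosen so that the translates of the polytope under the group generated by these reflections have disjoint interiors. By a theorem of Vinberg \cite{Vinberg}, the translates fill a convex set, and the quotient of its interior is a convex real projective orbifold. Hyperbolic Coxeter polyhedra, viewed in the Klein model, are the basic examples.

The discrete data of a Coxeter $3$-polytope form a \textit{labeled combinatorial $3$-polytope} $\cG$. This is a combinatorial polytope in which each edge carries an integer $m\geq2$, the order of the product of the two reflections at that edge. The \textit{deformation space} $\cC(\cG)$ consists of the projective equivalence classes of Coxeter polytopes with these data. If $\cG$ has $f$ facets and $e_2$ edges of order $2$, a count of parameters and equations predicts the dimension
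\[
d(\cG):=3f-e_2-9.
\]

The prediction has been confirmed for the whole deformation space in three settings. Marquis \cite{Marquis} showed that $\cC(\cG)$ is a disjoint union of open cells when $\cG$ is obtained from a tetrahedron by truncating vertices. Choi and Park \cite[Theorem~1.2]{CP}, building on work of Choi \cite{Choi}, showed that a nonempty $\cC(\cG)$ is a smooth manifold of dimension $d(\cG)$ when $\cG$ is orderable, of normal type, and not a cone over a polygon. Most recently, Seo \cite{Seo} showed that the deformation space of a cube with connected Coxeter graph is empty or an open cell of dimension $d(\cG)$. Each of these results restricts the underlying polytope. For instance, an orderable polytope has a triangular facet, and a simple orderable polytope is a truncation polytope \cite[Remark~3.20]{Marquis}.

For other polytopes, the known results concern the hyperbolic structure. Choi and Lee \cite{CL} proved that the hyperbolic point of a weakly orderable compact hyperbolic Coxeter $3$-polytope has a neighborhood which is a cell of dimension $d(\cG)$; see also Choi--Hodgson--Lee \cite{CHL} and Greene \cite{Greene}. Ko \cite{Ko} gave a criterion, for simple polytopes with at most three edges of order greater than $2$, under which every realization is hyperbolic. In the other direction, a Coxeter $4$-polytope with a singular deformation space appears in \cite[Section~5.3]{CL}. This leaves the following question.

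\begin{question}
Given an arbitrary combinatorial $3$-polytope, which conditions on the labels ensure that all of $\cC(\cG)$ is a manifold of dimension $d(\cG)$? Can $\cC(\cG)$ fail to be a manifold?
\end{question}

We say that $\cG$ is \textit{irreducible} if its Coxeter graph is connected. A vertex is \textit{right} if it lies on exactly three edges and all three have order $2$. In Definition~\ref{def:core} we introduce a set of facets called the \textit{core} of $\cG$. When $\cG$ is simple, it is what remains after repeatedly discarding facets with at most three remaining neighbors. Let $\nu(\cG)$ be the number of right vertices whose three facets belong to the core.

\begin{theorem}\label{thm:main}
Let $\cG$ be an irreducible labeled combinatorial $3$-polytope with $f$ facets and $e_2$ edges of order $2$. If $\nu(\cG)\leq7$, then $\cC(\cG)$ is either empty or a smooth manifold of dimension $3f-e_2-9$.
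\end{theorem}

The underlying polytope is arbitrary. It need not be simple, it may be a cone, and no hyperbolic realization is assumed. The theorem and its proof give the following.

\begin{corollary}\label{cor:classes}
The conclusion of Theorem~\ref{thm:main} holds for an irreducible $\cG$ in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $\cG$ has at most seven right vertices;
\item $\cG$ is orderable;
\item $\cG$ has at most seven facets;
\item $\cG$ is a prism over a polygon.
\end{enumerate}
\end{corollary}

A realizable polytope of normal type is irreducible (Lemma~\ref{lem:normal}). Hence (ii) contains the theorem of Choi and Park and removes its hypothesis on cones. For comparison with (iii), about $37\%$ of the patterns of edges of order $2$ on polytopes with seven facets are orderable \cite[Table~1]{CP}. Case (iv) extends the smoothness part of Seo's theorem from cubes to all prisms. Unlike Marquis and Seo, we do not determine the global topology of $\cC(\cG)$.

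Our second result shows that seven cannot be replaced by eight.

\begin{theorem}\label{thm:singular}
There is a compact hyperbolic Coxeter $3$-polytope with twelve facets and exactly eight right vertices, whose labeled polytope $\cG_*$ is irreducible, such that no neighborhood of the hyperbolic point in $\cC(\cG_*)$ is a topological manifold.
\end{theorem}

We know of no earlier Coxeter $3$-polytope whose deformation space is not a manifold. For closed hyperbolic $3$-manifolds, the computer calculations of Cooper, Long and Thistlethwaite \cite{CLT} indicate that singular points occur.

As in \cite{CHL,CL}, we study the rank of the differential of Vinberg's equations. A linear relation among the differentials is a matrix, which we call a \textit{stress}. Its rows are linear relations among the functionals defining the facets, and its columns are linear relations among the reflection vectors and the vertices. We show that a nonzero row or column changes sign at least four times around its facet, with one explicit exception. We then compare these sign changes with Euler's formula. This idea comes from Cauchy's rigidity theorem for convex polyhedra \cite{Cauchy} and its infinitesimal versions \cite{Dehn,Gluck}. The new feature is that our matrices are not symmetric, and the two entries belonging to an edge of order $2$ may have opposite signs. The count therefore does not end in a contradiction, as Cauchy's does. Instead it produces eight right vertices. It also gives a local description of $\cC(\cG)$ when $\nu(\cG)\geq8$ (Theorem~\ref{thm:general}).

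\subsection{Outline of the paper}

Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:vinberg} collects some consequences of Vinberg's conditions. Section~\ref{sec:stress} reduces smoothness to the vanishing of stresses. Section~\ref{sec:proof} carries out the count of sign changes and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}. Section~\ref{sec:example} constructs the example of Theorem~\ref{thm:singular}.

\section{Labeled polytopes and their deformation spaces}\label{sec:def}

Section~\ref{sec:core} contains the combinatorial definitions, and Section~\ref{sec:C} describes $\cC(\cG)$ by linear data. Our conventions are those of \cite{CP}.

\subsection{Labeled combinatorial polytopes and their cores}\label{sec:core}

Let $\cG$ be a labeled combinatorial $3$-polytope with facets $\cG_1,\ldots,\cG_f$ and vertex set $\cV$. We often refer to a facet by its index. Two facets are \textit{adjacent}, or \textit{neighbors}, if they share an edge. In that case $m_{ij}\geq2$ denotes the label, or \textit{order}, of the edge. For distinct nonadjacent facets we put $m_{ij}=\infty$. The \textit{Coxeter graph} has the facets as nodes and joins $i\neq j$ when $m_{ij}\neq2$. A vertex is \textit{simple} if it lies on exactly three facets, and $\cG$ is simple if all its vertices are.

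\begin{definition}\label{def:core}
A set $S$ of facets is \textit{stable} if every $i\in S$ has at least four neighbors $j$ satisfying one of the following conditions:
\begin{enumerate}[(a)]
\item $j\in S$;
\item $m_{ij}=2$ and $\cG_j$ contains a nonsimple vertex.
\end{enumerate}
A union of stable sets is stable. The largest stable set is the \textit{core} of $\cG$.
\end{definition}

Following \cite[Definition~4.1]{CP}, we call $\cG$ \textit{orderable} if, for some indexing of the facets, no facet $i$ has more than three neighbors $j$ with $j<i$ or $m_{ij}=2$.

\begin{lemma}\label{lem:orderable}
The core of an orderable polytope is empty.
\end{lemma}

\begin{proof}
The facet $i$ of largest index in a nonempty stable set would have four neighbors $j$ with $j<i$ or $m_{ij}=2$.
\end{proof}

\subsection{The deformation space $\cC(\cG)$}\label{sec:C}

Put $V=\R^4$. For $(\alpha,v)\in(V^*)^f\times V^f$, write
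\[
a_{ij}:=\alpha_i(v_j),\qquad K:=\{y\in V\mid\alpha_i(y)\geq0\text{ for all }i\},
\]
and let $P\subset\mathbb S^3$ be the set of rays in $K$. Let $\Dt(\cG)$ be the set of $(\alpha,v)$ satisfying \textit{Vinberg's conditions}:
\begin{enumerate}
\item[(V1)] $a_{ii}=2$;
\item[(V2)] for $i\neq j$, we have $a_{ij}=0$ if $m_{ij}=2$, and $a_{ij}<0$ otherwise;
\item[(V3)] $a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$ if $3\leq m_{ij}<\infty$;
\item[(V4)] $a_{ij}a_{ji}\geq4$ if $m_{ij}=\infty$;
\item[(V5)] $P$ is a properly convex $3$-polytope of combinatorial type $\cG$, and $\alpha_i$ supports the facet $P_i$ corresponding to $\cG_i$.
\end{enumerate}
These conditions hold exactly when $P$, with the reflections $R_i=\mathrm{Id}-\alpha_i\otimes v_i$, is a Coxeter polytope realizing $\cG$; see \cite{Vinberg} and \cite[Section~3]{CP}. The group $\mathbb G=\SL(V)\times\R_+^f$ acts by
\[
(A,c)\cdot(\alpha_i,v_i)_i=(c_i^{-1}\alpha_i\circ A^{-1},\,c_iAv_i)_i,
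\]
and $\cC(\cG)$ is the topological quotient $\Dt(\cG)/\mathbb G$.

\section{Consequences of Vinberg's conditions}\label{sec:vinberg}

The first two lemmas of this section are variants of standard facts from \cite{Vinberg}, and we include their short proofs. The argument for the first is also used in \cite[Appendix~A]{CP} and \cite[Lemma~3.1]{Seo}.

\begin{lemma}\label{lem:faces}
Suppose that $\alpha_1,\ldots,\alpha_f$ span $V^*$ and are all positive at some $y\in V$, that $a_{ii}=2$, and that $a_{ij}\leq0$ for $i\neq j$. Let $T$ be a set of at most three indices such that $(a_{ij})_{i,j\in T}$ is a direct sum of blocks of size at most two with positive determinant. Then $P$ has a face of codimension $|T|$ on which $\alpha_i$ vanishes identically if and only if $i\in T$.
\end{lemma}

\begin{proof}
The matrix $(a_{ij})_{i,j\in T}$ has an inverse with nonnegative entries. Hence the $\alpha_i$ with $i\in T$ are independent, and there are $c_j\geq0$ such that they all vanish at $y'=y-\sum_{j\in T}c_jv_j$. For $i\notin T$ we have $\alpha_i(y')\geq\alpha_i(y)>0$.
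\end{proof}

In particular, if $\cC(\cG)\neq\varnothing$, then three facets which meet pairwise in edges of order $2$ meet in a right vertex.

\begin{lemma}\label{lem:pointed}
Let $\cG$ be irreducible with $f\geq5$, and let $(\alpha,v)\in\Dt(\cG)$. For each $x\in\cV$, let $p_x\in K$ represent the corresponding vertex of $P$. If
\[
\sum_ic_iv_i=\sum_{x\in\cV}c_xp_x
\]
with nonnegative coefficients, then all the coefficients vanish.
\end{lemma}

\begin{proof}
Applying $\alpha_i$ gives $\sum_ja_{ij}c_j\geq0$ for every $i$. Thus $c_i=0$ forces $c_j=0$ for all $j$ joined to $i$ in the Coxeter graph. By irreducibility, the $c_i$ are all zero or all positive. In the first case the $c_x$ vanish too, since $K$ contains no line.

Suppose that all $c_i$ are positive. The complete graph on five nodes is not planar, so there are nonadjacent facets $i,j$. We have $2c_i\geq|a_{ij}|c_j$ and $2c_j\geq|a_{ji}|c_i$. One of these inequalities is strict, because $i$ or $j$ is joined to a third node of the Coxeter graph. Hence $a_{ij}a_{ji}<4$, contrary to (V4).
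\end{proof}

The next lemma is needed only to compare Theorem~\ref{thm:main} with \cite{CP}. We use one property of the polytopes of \textit{normal type} defined there: by \cite[Proposition~A.1]{CP}, their reflection groups preserve no subspace of $V$ of dimension $2$ or $3$.

\begin{lemma}\label{lem:normal}
If $\cG$ is of normal type and $\cC(\cG)\neq\varnothing$, then $\cG$ is irreducible.
\end{lemma}

\begin{proof}
Otherwise the facets split into nonempty sets $I,J$ with $a_{ij}=a_{ji}=0$ for $i\in I$ and $j\in J$. The spans of $\{v_i\}_{i\in I}$ and of $\{v_j\}_{j\in J}$ are distinct, nonzero, proper invariant subspaces. Both must have dimension $1$, and then their sum is an invariant subspace of dimension $2$, a contradiction.
\end{proof}

\section{Stresses}\label{sec:stress}

In Section~\ref{sec:equations} we present $\cC(\cG)$ as a quotient of an open subset of an algebraic set by a free and proper action. In Section~\ref{sec:local} we describe the cokernel of the linearized equations. Throughout this section and the next, $\cG$ is irreducible.

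\subsection{The defining equations}\label{sec:equations}

Condition (V5) is not open when $\cG$ has nonsimple vertices, so we add the vertices as variables. Let $Z$ be the open set of those
\[
(\alpha,v,p)\in(V^*)^f\times V^f\times V^{\cV}
\]
for which the $\alpha_i$ span $V^*$, $a_{ij}<0$ whenever $i\neq j$ and $m_{ij}\neq2$, and $\alpha_i(p_x)>0$ whenever $x\notin\cG_i$. Let $\Psi:Z\to\R^N$ have the components
\[
\begin{array}{ll}
a_{ii}-2&\text{for each facet},\\
a_{ij}\ \text{ and }\ a_{ji}&\text{for each edge with }m_{ij}=2,\\
a_{ij}a_{ji}-4\cos^2(\pi/m_{ij})&\text{for each edge with }m_{ij}\geq3,\\
\alpha_i(p_x)&\text{for each incidence }x\in\cG_i.
\end{array}
\]
If $e$ is the number of edges, there are $2e$ incidences, so $N=f+3e+e_2$. The group $\Gh=\mathbb G\times\R_+^{\cV}$ acts on $Z$, with $p_x\mapsto c_xAp_x$, and preserves $\Psi^{-1}(0)$. By Euler's formula,
\begin{equation}\label{eq:count}
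\dim Z-\dim\Gh-N=6f+3|\cV|-3e-e_2-15=d(\cG).
\end{equation}

Let $\Dh(\cG)\subset\Psi^{-1}(0)$ consist of the triples such that $(\alpha,v)\in\Dt(\cG)$ and each $p_x$ represents the vertex $x$ of $P$. The vertices depend continuously on $\alpha$, so $\Dh(\cG)\cong\Dt(\cG)\times\R_+^{\cV}$ and $\cC(\cG)=\Dh(\cG)/\Gh$.

\begin{lemma}\label{lem:open}
The set $\Dh(\cG)$ is open in $\Psi^{-1}(0)$.
\end{lemma}

\begin{proof}
Let $(\alpha',v',p')$ be a zero of $\Psi$ close to a point $(\alpha,v,p)$ of $\Dh(\cG)$. Conditions (V1)--(V3) hold, and $\alpha'$ defines a properly convex $3$-polytope $P'$.

Fix $x\in\cV$. The functionals $\alpha_i'$ with $x\in\cG_i$ vanish at $p'_x$, and the others are positive there. On $V/\R p_x'$, the former are small perturbations of the functionals defining the vertex figure of $P$ at $x$. They therefore define a convex polygon with the same sides in the same cyclic order. Thus $p_x'$ represents a vertex of $P'$, and the edges of $P'$ at this vertex are the $P_i'\cap P_j'$ for which $\cG_i\cap\cG_j$ is an edge at $x$. Such an edge also contains the vertex $p'_{x'}$, where $x'$ is the other end of $\cG_i\cap\cG_j$. Since the $1$-skeleton of $P'$ is connected, $P'$ has no further vertices. This proves (V5), and (V4) follows from Lemma~\ref{lem:faces}.
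\end{proof}

\begin{lemma}\label{lem:proper}
The action of $\Gh$ on $Z$ is free and proper.
\end{lemma}

\begin{proof}
Suppose that $(A,c)$ sends $z=(\alpha,v,p)$ to $z'=(\alpha',v',p')$. Then
\[
a'_{ij}=\frac{c_j}{c_i}a_{ij},\qquad\alpha_i'\circ(c_1A)=\frac{c_1}{c_i}\alpha_i,\qquad p_x'=c_xAp_x.
\]
As the Coxeter graph is connected, the first equations determine the ratios $c_i/c_1$. As the $\alpha_i'$ span $V^*$, the second determine $B=c_1A$, and hence $c_1=|\det B|^{1/4}$ and $A$. The third determine the $c_x$. So the action is free.

Now let $z$ and $z'$ run through sequences converging in $Z$. The same equations show that the ratios $c_i/c_1$ converge in $\R_+$ and that $B$ converges. The limit of $B$ is invertible, because the limits of the $\alpha_i$ span $V^*$. Therefore $(A,c)$ converges in $\Gh$, and the action is proper.
\end{proof}

\subsection{Stresses and the local structure of $\cC(\cG)$}\label{sec:local}

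Fix $z=(\alpha,v,p)\in\Dh(\cG)$, and put $v_x:=-p_x$ for $x\in\cV$. In what follows, $g$ and $h$ range over the facets and the vertices, while $i,j,k,l$ denote facets.

\begin{definition}\label{def:stress}
A \textit{stress} at $z$ is a real matrix $X=(X_{gj})$ with the following properties.
\begin{enumerate}[(i)]
\item $X_{gj}=0$ unless $g$ is the facet $j$, a neighbor of $j$, or a vertex of $\cG_j$.
\item $a_{ji}X_{ij}=a_{ij}X_{ji}$ whenever $3\leq m_{ij}<\infty$.
\item $\sum_jX_{gj}\alpha_j=0$ for every $g$.
\item $\sum_gX_{gj}v_g=0$ for every facet $j$.
\end{enumerate}
An edge $\cG_i\cap\cG_j$ is \textit{twisted} if $X_{ij}X_{ji}<0$.
\end{definition}

By (ii), the two entries on an edge of order at least $3$ are both zero or have the same sign. In particular, \textit{twisted edges have order $2$}.

Conditions (i) and (ii) say that $\sum X_{gj}\,d(\alpha_j(v_g))$ is a linear combination of the differentials of the components of $\Psi$. The coefficients of this combination and the matrix $X$ determine each other. Conditions (iii) and (iv) say that the combination vanishes on variations of the $v_g$ and of the $\alpha_j$, respectively. Hence the stresses form a vector space of dimension $N-\operatorname{rank}d\Psi_z$.

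\begin{proposition}\label{prop:local}
If the space of stresses at $z$ has dimension $r$, then a neighborhood of $[z]$ in $\cC(\cG)$ is homeomorphic to the zero set of a smooth map from an open subset of $\R^{d(\cG)+r}$ to $\R^r$. If $r=0$ for every $z\in\Dh(\cG)$, then $\cC(\cG)$ is empty or a smooth manifold of dimension $d(\cG)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:proper}, $Z\to Z/\Gh$ is a smooth principal bundle. Let $\Sigma$ be the image of a small local section through $z$. By Lemma~\ref{lem:open}, $\Sigma\cap\Psi^{-1}(0)$ projects homeomorphically onto a neighborhood of $[z]$ in $\cC(\cG)$. Since $\Psi$ vanishes on the orbit of $z$, the restriction $\Psi|_\Sigma$ has rank $N-r$ at $z$. Choose $N-r$ of its components with independent differentials. By \eqref{eq:count}, they cut out a submanifold of dimension $d(\cG)+r$ near $z$, and the other $r$ components give the required map. If $r=0$ everywhere, this exhibits $\cC(\cG)$ as a smooth submanifold of $Z/\Gh$.
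\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

We fix $z\in\Dh(\cG)$. Sections~\ref{sec:rows} and~\ref{sec:columns} bound from below the numbers of sign changes in the rows and columns of a stress at $z$. Section~\ref{sec:euler} combines these bounds with Euler's formula, and Section~\ref{sec:conclusion} draws the conclusions.

The number of \textit{sign changes} of a cyclic sequence of real numbers is counted after deleting the zero terms. It is even, and it is at least four exactly when there are four terms whose signs alternate in the cyclic order. The facets at a vertex are cyclically ordered. So are the sides and vertices of a facet $P_i$. We identify a neighbor $j$ of $i$ with the side $P_i\cap P_j$ of $P_i$.

\subsection{Relations among the functionals}\label{sec:rows}

\begin{lemma}\label{lem:rows}
Consider a nontrivial relation $\sum c_j\alpha_j=0$ of one of the following kinds.
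\begin{enumerate}[\upshape(i)]
\item The sum is over the facets containing a vertex $x$.
\item The sum is over a facet $i$ and its neighbors.
\end{enumerate}
Then the coefficients change sign at least four times around $x$, respectively around $P_i$. In case \textup{(ii)}, the coefficient $c_i$ is not counted.
\end{lemma}

\begin{proof}
Pass to $V/\R p_x$ in case (i), and restrict to $\ker\alpha_i$ in case (ii). We obtain a nontrivial relation among the functionals defining the sides of a properly convex polygon. These functionals represent the vertices of the dual polygon, in cyclic order. If there were at most two sign changes, some line would strictly separate the vertices with positive coefficient from those with negative coefficient. A linear form defining this line would be nonzero on the left side of the relation.
\end{proof}

In particular, the row of a stress indexed by a simple vertex is zero. If $\cG$ is a tetrahedron, then every row is zero. \textit{In Sections~\ref{sec:columns} and~\ref{sec:euler} we assume that $f\geq5$.}

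\subsection{Relations among the reflection vectors}\label{sec:columns}

Suppose that the sides $j,k$ of $P_i$ meet at a nonsimple vertex $x$. Then $j$ and $k$ are not consecutive around $x$, so
\begin{equation}\label{eq:nonsimple}
\cG_j\cap\cG_k=\{x\},\qquad m_{jk}=\infty.
\end{equation}

\begin{lemma}\label{lem:columns}
Consider a nontrivial relation $c_iv_i+\sum_gc_gv_g=0$, where $g$ ranges over the sides and the nonsimple vertices of $P_i$. Then one of the following holds.
\begin{enumerate}[\upshape(i)]
\item The $c_g$ change sign at least four times around $P_i$.
\item Exactly three of the $c_g$ are nonzero. They belong to a nonsimple vertex $x$ and to the two sides $j,k$ at $x$, and both $c_j$ and $c_k$ have sign opposite to $c_x$.
\end{enumerate}
\end{lemma}

We call a relation of the second kind \textit{exceptional}.

\begin{proof}
We project the relation to the plane of $P_i$ and then separate its positive terms from its negative terms by a linear functional.

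Let $u_g$ be the projection of $-v_g$ to $\ker\alpha_i$ along $v_i$. Thus $u_x=p_x$ for a vertex $x$, and $u_j=-v_j-\frac12|a_{ij}|v_i$ for a side $j$. For distinct sides $j,k$, Vinberg's conditions give
\begin{equation}\label{eq:beyond}
\alpha_j(u_j)=-2+\tfrac12a_{ij}a_{ji}<0,\qquad\alpha_k(u_j)\geq-a_{kj}\geq0.
\end{equation}
We have a nontrivial relation $\sum c_gu_g=0$. By Lemma~\ref{lem:pointed}, no nontrivial nonnegative combination of the $u_g$ vanishes. Hence $I=\{g\mid c_g>0\}$ and $J=\{g\mid c_g<0\}$ are both nonempty. Put
\[
y:=\sum_{g\in I}|c_g|u_g=\sum_{g\in J}|c_g|u_g.
\]

Assume that (i) fails. Then the members of $I$ are consecutive among those of $I\cup J$. Consider the closed arc of $\partial P_i$ running from the beginning of the first member of $I$ to the end of the last. Its endpoints are vertices $x,x'$, and the members of $J$ lie in the complementary closed arc. If $x=x'$, then $I$ or $J$ equals $\{x\}$. So one of the following three cases occurs.

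\smallskip
\textit{Case 1: one of $I,J$ consists of a single vertex.} Say $I=\{x\}$, and let $j,k$ be the sides at $x$. Put $\lambda=2\alpha_j+|a_{jk}|\alpha_k$. By \eqref{eq:nonsimple}, both coefficients are positive, $\lambda(v_k)=0$, and $\lambda(v_j)=4-a_{jk}a_{kj}\leq0$. Also $\lambda(v_l)\leq0$ for every other facet $l$. Hence $\lambda(u_g)\geq0$ for all $g$. Since $\lambda(y)=0$, we obtain $\lambda(u_g)=0$ for all $g\in J$.

Suppose that $g\in J\setminus\{j,k\}$. Then $\alpha_j(u_g)$ and $\alpha_k(u_g)$ are nonnegative, so both vanish, and $u_g\in\R p_x$. Thus $g$ is not a vertex. It is therefore a side, and $u_g$ is a negative multiple of $p_x$ by \eqref{eq:beyond}. This gives a vanishing positive combination of $u_g$ and $u_x$, which is impossible. Hence $J\subset\{j,k\}$. Neither $u_j$ nor $u_k$ is a multiple of $p_x$, by \eqref{eq:beyond}. So $J=\{j,k\}$, and (ii) holds.

\smallskip
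\textit{Case 2: Case 1 does not hold, and $x,x'$ are the ends of a side $l$.} Exchanging $I$ and $J$ if necessary, we have $I\subset\{x,l,x'\}$ and $l\notin J$. The functional $\alpha_l$ is nonpositive on the $u_g$ with $g\in I$ and nonnegative on those with $g\in J$. Evaluating at $y$ shows that it vanishes on all of them. Hence $I=\{x,x'\}$, both of these vertices are nonsimple, and $J$ consists of sides.

Take $j\in J$ and write $u_j=sp_x+s'p_{x'}$. As $\alpha_j(u_j)<0$, one of the coefficients is negative, say $s<0$. Let $k\neq l$ be the other side at $x'$. Then $\alpha_k(u_j)=s\alpha_k(p_x)<0$, so $k=j$ by \eqref{eq:beyond}. But then \eqref{eq:nonsimple} at $x'$ gives $\alpha_l(u_j)\geq-a_{lj}>0$, a contradiction.

\smallskip
\textit{Case 3: $x,x'$ are the ends of a diagonal of $P_i$.} Let $\lambda$ be a functional on $\ker\alpha_i$ which vanishes at $p_x,p_{x'}$ and is positive on the interior of the arc containing $I$. It is negative on the interior of the other arc. For a side $j$, consider the convex set
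\[
C_j=\{u\in\ker\alpha_i\mid\alpha_j(u)<0,\ \alpha_k(u)\geq0\text{ for all sides }k\neq j\}.
\]
It contains no vector $sp_x+s'p_{x'}$. Indeed, if $s,s'\geq0$, then no side functional is negative on this vector. If $s<0$, the functionals of both sides at $x'$ are negative on it, and similarly if $s'<0$. So $\lambda$ has constant nonzero sign on $C_j$.

The set $C_j$ contains $u_j$, and its closure contains the cone over the side $j$. Therefore $\lambda(u_j)$ has the sign that $\lambda$ has on the interior of that side. It follows that $c_g\lambda(u_g)>0$ for every $g\in(I\cup J)\setminus\{x,x'\}$. Since $\sum c_g\lambda(u_g)=0$, we get $I\cup J\subset\{x,x'\}$. This contradicts the independence of $p_x$ and $p_{x'}$.
\end{proof}

\subsection{Counting sign changes}\label{sec:euler}

\begin{proposition}\label{prop:eight}
Let $X$ be a nonzero stress. Then there are at least eight right vertices whose three edges are twisted. The facets at these vertices belong to the core.
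\end{proposition}

\begin{proof}
We attach two signs to each edge of a plane graph and count the sign changes twice, first at the nodes and then in the faces.

\smallskip
\textit{Step 1: the graph.} Put $X_{jx}=0$ for every facet $j$ and vertex $x$, so that vertices have zero columns. Draw the dual graph of $\cG$ on $\partial P$. Add a node at each nonsimple vertex, and join it to the facets containing that vertex. The result is a simple graph embedded in a sphere, and the cyclic orders at its nodes are those used in Lemmas~\ref{lem:rows} and~\ref{lem:columns}.

Keep only the edges $gh$ with $(X_{gh},X_{hg})\neq(0,0)$. There is such an edge by Lemma~\ref{lem:rows}. Let $H$ be a connected component which contains an edge. For each ordered pair $(g,h)$ joined in $H$, define
\[
\sigma_{gh}=
\begin{cases}
\operatorname{sgn}X_{gh}&\text{if }X_{gh}\neq0,\\
\operatorname{sgn}X_{hg}&\text{if }X_{gh}=0.
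\end{cases}
\]
Then $\sigma_{gh}\neq\sigma_{hg}$ exactly when $gh$ is dual to a twisted edge. In that case we call $gh$ twisted as well. An untwisted edge has a single well-defined sign.

\smallskip
\textit{Step 2: the nodes.} At a node $g$ of $H$, consider the two cyclic sequences $(\sigma_{gh})_h$ and $(\sigma_{hg})_h$. Call $g$ \textit{special} if its row is zero and its column is an exceptional relation. We claim that if $g$ is not special, then both sequences change sign at least four times.

If the row or the column of $g$ is zero, the two sequences coincide, and the claim follows from Lemma~\ref{lem:columns} or Lemma~\ref{lem:rows}. If both are nonzero, these lemmas apply to the two sequences separately, except that the column may be exceptional, supported on $j,x,k$. In that case, choose four entries of the row with alternating signs. The sides $j,k$ are consecutive, so they cannot carry both positive entries or both negative entries of this choice. Hence there is a side $l\neq j,k$ such that $X_{gl}$ has the sign of $X_{xg}$. Since $X_{lg}=0$, the signs $\sigma_{jg},\sigma_{xg},\sigma_{kg},\sigma_{lg}$ alternate. This proves the claim.

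A \textit{corner} at $g$ is a pair of consecutive edges $gh,gh'$ of $H$. Its \textit{weight} is the number of the two inequalities
\[
\sigma_{gh}\neq\sigma_{gh'},\qquad\sigma_{hg}\neq\sigma_{h'g}
\]
that hold. The weight is odd if and only if exactly one of the two edges is twisted. By the claim, the corners at a nonspecial node have total weight at least $8$.

A special node has three edges, all untwisted, leading to nodes $j,x,k$ as in Lemma~\ref{lem:columns}(ii). Its corners have weights $2,2,0$. We call the corner of weight $0$, between the edges to $j$ and $k$, \textit{flat}. Two special nodes are never joined in $H$, since their rows are zero.

\smallskip
\textit{Step 3: Euler's formula.} For a face $\Phi$ of $H$, let $n_\Phi$ be the length of its boundary walk, $b_\Phi$ the number of its corners that are not flat, and $w_\Phi$ the total weight of its corners. If $H$ has $n_0$ nodes, then Step~2 and Euler's formula give
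\[
\sum_\Phi\bigl(w_\Phi+4(n_\Phi-b_\Phi)\bigr)\geq8n_0,\qquad\sum_\Phi(4n_\Phi-8)=8n_0-16.
\]
Subtracting, we obtain
\begin{equation}\label{eq:sixteen}
\sum_\Phi\bigl(w_\Phi-4(b_\Phi-2)\bigr)\geq16.
\end{equation}

\textit{Step 4: the faces.} The graph $H$ is simple and all its degrees are at least $3$, so $n_\Phi\geq3$. Flat corners are never consecutive along a boundary walk, so $b_\Phi\geq n_\Phi/2$. In particular $b_\Phi\geq2$. Moreover $w_\Phi\leq2b_\Phi$, and $w_\Phi$ is even, because a closed walk passes between twisted and untwisted edges an even number of times.

If $b_\Phi\geq4$, then $w_\Phi\leq2b_\Phi\leq4(b_\Phi-2)$.

Suppose that $b_\Phi=2$, so that $n_\Phi$ is $3$ or $4$. A triangle has no flat corner, by \eqref{eq:nonsimple}. Thus the boundary walk is $i,j,i',k$, with flat corners at two distinct special nodes $i,i'$. By \eqref{eq:nonsimple}, both exceptional relations involve the same vertex $x$, namely $\cG_j\cap\cG_k$. Around $x$, each of $i,i'$ lies immediately between $j$ and $k$, so $x$ lies on exactly these four facets. The row of $x$ is nonzero and therefore alternates, so $X_{xi}$ and $X_{xi'}$ have the same sign. All four edges of $\Phi$ are untwisted and have the opposite sign. Hence $w_\Phi=0=4(b_\Phi-2)$.

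Finally, suppose that $b_\Phi=3$ and $w_\Phi>4$. Then $w_\Phi=6$, and each corner that is not flat has weight $2$. All weights are even, so either all edges of $\Phi$ are twisted or none is. If none were, the sign of the edges would change exactly three times along a closed walk, which is impossible. So all are twisted. Then $\Phi$ has no flat corner and is a triangle.

We have shown that the only positive terms in \eqref{eq:sixteen} are equal to $2$ and come from triangles with three twisted edges. There are thus at least eight such faces. They have distinct boundaries, because $H$ is not a $3$-cycle. Twisted edges have order $2$, so Lemma~\ref{lem:faces} turns these triangles into eight distinct right vertices.

\smallskip
\textit{Step 5: the core.} Let $S$ consist of the facets with nonzero row, together with the facets that have nonzero column and only simple vertices. The two facets at a twisted edge lie in $S$, so it suffices to show that $S$ is stable.

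Suppose that the row of $i$ is nonzero. Then $X_{ij}\neq0$ for at least four neighbors $j$, and the column of each such $j$ is nonzero. If $m_{ij}\geq3$, then $X_{ji}\neq0$ and $j\in S$. If $m_{ij}=2$, then either $j\in S$ or $\cG_j$ has a nonsimple vertex. Suppose instead that $i$ has nonzero column and only simple vertices. By Lemma~\ref{lem:columns}, $X_{ji}\neq0$ for at least four neighbors $j$, and these lie in $S$.
\end{proof}

\subsection{Proof of the main theorem and its corollary}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is no nonzero stress at any point of $\Dh(\cG)$. This follows from Lemma~\ref{lem:rows} if $f=4$, and from Proposition~\ref{prop:eight} if $f\geq5$. Now apply Proposition~\ref{prop:local}.
\end{proof}

The same argument limits the number of equations needed in general.

\begin{theorem}\label{thm:general}
Let $\cG$ be irreducible with $\nu(\cG)\geq8$. Then each point of $\cC(\cG)$ has a neighborhood homeomorphic to the zero set of a smooth map from an open subset of $\R^{d(\cG)+r}$ to $\R^r$, for some $r\leq\nu(\cG)-7$.
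\end{theorem}

\begin{proof}
Take all but seven of the right vertices counted by $\nu(\cG)$, and choose an edge $\cG_i\cap\cG_j$ at each of them. By Proposition~\ref{prop:eight}, a stress whose chosen entries $X_{ij}$ all vanish is zero. So the stresses form a space of dimension at most $\nu(\cG)-7$, and Proposition~\ref{prop:local} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Case (i) is immediate, and (ii) follows from Lemma~\ref{lem:orderable}. For the other two cases we may assume that $f\geq5$ and fix a point of $\Dh(\cG)$.

(iii) We first show that a facet $P_i$ all of whose vertices are right has at least five sides. Let $k,j,l$ be three consecutive sides. Then $v_j$ spans $\ker\alpha_i\cap\ker\alpha_k\cap\ker\alpha_l$. If $P_i$ is a triangle, $v_j$ is therefore a positive multiple of $p_x$, where $x$ is the vertex opposite to $j$. If $P_i$ is a quadrilateral, $v_j$ is a negative multiple of $v_{j'}$, where $j'$ is the side opposite to $j$. Both conclusions contradict Lemma~\ref{lem:pointed}.

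Suppose now that $f\leq7$ and that there are at least eight right vertices. A polytope whose facets all have at least five sides has at least twelve facets, so some vertex is not right. Then $9\leq|\cV|\leq2f-4$, which forces $f=7$. If $|\cV|=9$, there are $14$ edges, and the only vertex that is not right has valence $4$. If $|\cV|=10$, then $\cG$ is simple with $15$ edges, and the vertices that are not right are the two ends of an edge. In both cases, exactly ten edges have two right ends, and at least three facets have only right vertices. Three such facets together have at least $15-3=12$ edges, all with two right ends. This contradiction reduces (iii) to (i).

(iv) Suppose that a prism has a nonzero stress. By Proposition~\ref{prop:eight}, some lateral facet has a twisted edge. The row and the column of this quadrilateral are then nonzero. Since a prism is simple, both alternate in sign along the four sides, so all four sides are twisted. Passing from one lateral facet to the next, we see that every edge of the prism is twisted and hence has order $2$. The two bases then form a component of the Coxeter graph, contrary to irreducibility. So all stresses vanish, and Proposition~\ref{prop:local} applies.
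\end{proof}

\begin{remark}
A weakly orderable polytope may have many right vertices in its core, so Theorem~\ref{thm:main} does not contain the local theorem of \cite{CL}. We do not know whether weak orderability implies smoothness away from the hyperbolic point.
\end{remark}

\section{A deformation space that is not a manifold}\label{sec:example}

The polytope $\cG_*$ of Theorem~\ref{thm:singular} is obtained from a rhombic dodecahedron, with all edges of order $2$, by replacing each of its six vertices of valence $4$ by an edge. Four of the new edges have order $4$ and two have order $3$. We construct it in Section~\ref{sec:ex1}. In Section~\ref{sec:ex2} we find a $3$-cell in $\cC(\cG_*)$ through the hyperbolic point, and in Section~\ref{sec:ex3} a curve which leaves this cell at the hyperbolic point.

In this section, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\ep,\eta,\zeta\in\{\pm1\}$. We fix a basis $b_0,\ldots,b_3$ of $V$ with dual coordinates $y_0,\ldots,y_3$.

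\subsection{The polytope and its hyperbolic structure}\label{sec:ex1}

The twelve facets are denoted by $F_k^{\ep\eta}$, and we call $k$ the \textit{type} of the facet. For nine positive parameters $t_i$ and $q_{i,\ep}$, put
\begin{equation}\label{eq:family}
\alpha_k^{\ep\eta}=y_0-\frac{\ep\,y_i}{q_{i,\ep}\,t_i^{\ep}}-\frac{\eta\,y_j}{t_j^{\eta}},\qquad
u_k^{\ep\eta}=-\bigl(b_0+\ep\,t_i^{\ep}b_i+\eta\,q_{j,\eta}\,t_j^{\eta}b_j\bigr),
\end{equation}
where $t_i^{\ep}$ is a power of $t_i$. The reflection vector of a facet with data $(\alpha,u)$ is $v=2u/\alpha(u)$. Direct substitution gives
\begin{gather}
\alpha_k^{\ep\eta}(u_i^{\eta\zeta})=\alpha_i^{\eta\zeta}(u_k^{\ep\eta})=0,\label{eq:orth}\\
\alpha_k^{\ep\eta}(u_k^{\ep'\eta'})=-1+\ep\ep'\,\frac{t_i^{\ep'-\ep}}{q_{i,\ep}}+\eta\eta'\,q_{j,\eta'}\,t_j^{\eta'-\eta}.\label{eq:same}
\end{gather}

The $24$ pairs in \eqref{eq:orth} will be the edges of order $2$. The other six edges will be the pairs $E_l^\eta$ in Table~\ref{tab:edges}. For such a pair $\{F,F'\}$, formula \eqref{eq:same} gives
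\begin{equation}\label{eq:mu}
\mu_l^\eta:=\frac{a_{FF'}\,a_{F'F}}4=\frac{(\delta-\rho_+\tau)(\delta-\rho_-\tau^{-1})}{(\delta+\rho_+)(\delta+\rho_-)},
\end{equation}
with $\delta$, $\rho_\pm$ and $\tau$ as in the table.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}
\hline
Edge&Order&$\delta$&$\rho_\pm$&$\tau$\\ \hline
$E_1^\eta=\{F_2^{+\eta},F_2^{-\eta}\}$&$4$&$q_{1,\eta}-1$&$1/q_{3,\pm}$&$t_3^{-2}$\\
$E_2^\eta=\{F_3^{+\eta},F_3^{-\eta}\}$&$4$&$q_{2,\eta}-1$&$1/q_{1,\pm}$&$t_1^{-2}$\\
$E_3^\eta=\{F_2^{\eta+},F_2^{\eta-}\}$&$3$&$1/q_{3,\eta}-1$&$q_{1,\pm}$&$t_1^{2}$\\ \hline
\end{tabular}
\medskip
\caption{The six edges of $\cG_*$ of order greater than $2$.}
\label{tab:edges}
\end{table}

We say that $q$ is \textit{balanced} if $q_{i,+}=q_{i,-}=:q_i$ for each $i$. In that case
\begin{equation}\label{eq:balanced}
1-\mu_l^\eta=(2+\tau+\tau^{-1})\frac{T_l}{(1+T_l)^2},
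\end{equation}
where the ratios $T_l=\delta/\rho_\pm$ are
\[
T_1=(q_1-1)q_3,\qquad T_2=(q_2-1)q_1,\qquad T_3=(q_3^{-1}-1)/q_1.
\]
Our \textit{base point} is $t=(1,1,1)$ with the balanced values
\[
q_1=3(\sqrt2-1),\qquad q_2=\frac{2+\sqrt2}3,\qquad q_3=\frac1{\sqrt2}.
\]
Here $q_1q_2q_3=1$, $T_1=T_2=3-2\sqrt2$ and $T_3=1/3$. Consequently
\begin{equation}\label{eq:angles}
\mu_1^\eta=\mu_2^\eta=\tfrac12=\cos^2\tfrac\pi4,\qquad\mu_3^\eta=\tfrac14=\cos^2\tfrac\pi3.
\end{equation}

\begin{lemma}\label{lem:hyperbolic}
The base point defines a compact hyperbolic Coxeter polytope, whose edges are the $30$ pairs above. Its labeled polytope $\cG_*$ is simple and irreducible, has exactly eight right vertices, and satisfies $d(\cG_*)=3$.
\end{lemma}

\begin{proof}
All the numbers $q_i^{\pm1}$ lie in $(\frac12,\frac32)$. Hence \eqref{eq:same} is positive on the diagonal and negative off it. For facets of different types, the values $\alpha(u)$ not covered by \eqref{eq:orth} equal $-2$. The functionals span $V^*$ and are positive at $b_0$. By Lemma~\ref{lem:faces}, $P$ has twelve facets and each of the $30$ pairs is an edge. Since $30=3\cdot12-6$, there are no other edges and $P$ is simple. The same lemma now gives (V4), so all of Vinberg's conditions hold. The Coxeter graph joins any two facets of the same type, and some pair of facets of any two different types. It is therefore connected. Also $d(\cG_*)=36-24-9=3$.

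By Lemma~\ref{lem:faces}, the eight triples $\{F_3^{\ep\eta},F_1^{\eta\zeta},F_2^{\zeta\ep}\}$ are right vertices. For each $E_l^\eta$, two facets meet both of its members in edges of order $2$, and this gives twelve further vertices, which are not right. These are all $20$ vertices of $P$.

Let $\langle\cdot,\cdot\rangle$ be the Lorentzian form with $\langle y,y\rangle=-y_0^2+\sum_iy_i^2/q_i$. Then $\alpha_k^{\ep\eta}=\langle u_k^{\ep\eta},\cdot\rangle$, so the reflections preserve this form. At each vertex the orders are $(2,2,m)$ with $m<\infty$. The three vectors $u$ at that vertex therefore span a positive definite subspace, and the vertex is timelike. Since $\sum_{\ep,\eta}\alpha_k^{\ep\eta}=4y_0$, all the vertices lie in the same half of the timelike cone. Thus $P$ is a compact subset of the Klein model.
\end{proof}

Since $\cG_*$ is simple, its vertices vary smoothly with $\alpha$. By Lemma~\ref{lem:open}, any $(\alpha,v)$ near the base point which satisfies the equations in (V1)--(V3) belongs to $\Dt(\cG_*)$.

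\subsection{A $3$-cell through the hyperbolic point}\label{sec:ex2}

\begin{lemma}\label{lem:cell}
The Jacobian of the six functions $\mu_l^\eta$ with respect to the six variables $q_{i,\ep}$ is invertible at the base point. For $t$ near $(1,1,1)$, the equations \eqref{eq:angles} have a smooth balanced solution $q(t)$ through the base point. The resulting map $t\mapsto\varphi(t)\in\cC(\cG_*)$ is continuous and injective.
\end{lemma}

\begin{proof}
Let $t=(1,1,1)$. By \eqref{eq:mu}, exchanging $q_{l,+}$ and $q_{l,-}$ exchanges $\mu_l^+$ and $\mu_l^-$ and fixes the other four functions. The Jacobian therefore splits into three blocks of size one, for the differences $q_{l,+}-q_{l,-}$, and a block for balanced variations. The blocks of size one are nonzero multiples of $\partial\mu_l^\eta/\partial\delta$, which is nonzero because $0<\delta<\rho_\pm$. By \eqref{eq:balanced}, the determinant of the last block is a nonzero multiple of
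\[
\det\frac{\partial(T_1,T_2,T_3)}{\partial(q_1,q_2,q_3)}=\frac{T_1T_3-1}{q_3}\neq0.
\]
For balanced $q$ and any $t$, the six equations \eqref{eq:angles} reduce to three, and the implicit function theorem gives $q(t)$.

It remains to prove injectivity. In \eqref{eq:family}, the four functionals of type $k$ have common kernel $\R b_k$, and the four vectors of type $k$ span $\ker y_k$. So a linear map carrying one member of the family to another is diagonal. The kernel of $\alpha_k^{\ep\eta}$ meets the line $b_0+\R b_j$ at $b_0+\eta t_j^\eta b_j$. The ratio of these two coefficients of $b_j$, for $\eta=\pm1$, is $-t_j^2$, and diagonal maps preserve it. Hence $\varphi(t)$ determines $t$.
\end{proof}

\begin{lemma}\label{lem:nostress}
If $t_3\neq1$ is sufficiently close to $1$, then there is no nonzero stress over $\varphi(1,1,t_3)$.
\end{lemma}

\begin{proof}
We first show that $q_1q_2q_3\neq1$. Otherwise, with $Q=q_3^{-1}=q_1q_2$, we would have
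\[
T_1+T_2=\frac{(Q-1)(Q+1-q_1)}Q=T_3(1+T_1T_2).
\]
The same identity holds at the base point. By \eqref{eq:balanced}, $T_2$ and $T_3$ keep their base values when $t_1=1$. Since $T_2T_3\neq1$, the identity forces $T_1$ to keep its base value too. This contradicts \eqref{eq:balanced} for $l=1$, as $t_3\neq1$.

Let $X$ be a stress, viewed as a linear relation among the differentials of the components of $\Psi$. Pull this relation back to the six-parameter family \eqref{eq:family} with $t$ fixed. On that family, all components of $\Psi$ vanish identically except those of the edges $E_l^\eta$. These six have independent differentials, by Lemma~\ref{lem:cell} and continuity. Hence $X$ vanishes on the edges $E_l^\eta$. The rows of the vertices vanish because $\cG_*$ is simple.

Put $Y_{FF'}=2X_{FF'}/\alpha_F(u_F)$. The rows of $Y$ are relations among the $\alpha$, and its columns are relations among the $u$. The row and the column of $F_k^{\ep\eta}$ involve only this facet and the four neighbors $F_i^{\eta\pm}$ and $F_j^{\pm\ep}$. By Lemmas~\ref{lem:rows} and~\ref{lem:columns}, a nontrivial relation of either kind involves all four neighbors, so it is unique up to scale. From \eqref{eq:family} we read off the relations
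\[
\sum_\zeta\zeta\bigl(\alpha_i^{\eta\zeta}-q_k\alpha_j^{\zeta\ep}\bigr)=0,\qquad
\sum_\zeta\zeta\bigl(u_i^{\eta\zeta}-q_ku_j^{\zeta\ep}\bigr)=0.
\]
Fix a right vertex and name its three facets by their types. For every cyclic permutation $(i,j,k)$, we obtain
\[
Y_{kj}=-q_kY_{ki},\qquad Y_{jk}=-q_kY_{ik}.
\]
The second equation for $(j,k,i)$ reads $Y_{ki}=-q_iY_{ji}$. Thus $Y_{kj}=q_kq_iY_{ji}$. Applying this three times gives $Y_{kj}=(q_1q_2q_3)^2Y_{kj}$, so the six off-diagonal entries at this vertex vanish. Every edge of order $2$ has a right vertex as an end. Hence $X$ is diagonal, and so it is zero.
\end{proof}

\subsection{A curve leaving the $3$-cell}\label{sec:ex3}

For small $w\geq0$, define $q_1,q_2,q_3$ by
\[
q_1=w+3(\sqrt2-1)(1-w),\qquad q_3^{-1}=w+\sqrt2\,(1-w),\qquad q_1q_2q_3=1.
\]
Put $s_1=\sqrt{wq_3/q_1}$, $s_2=q_1s_1$ and $s_3=q_2s_2$. Then $s_j=q_is_i$ for every cyclic permutation, $s_2s_3=w$, and $s_1s_3=w/q_1$. In place of \eqref{eq:family}, consider
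\begin{equation}\label{eq:curve}
\begin{aligned}
\alpha_k^{\ep\eta}&=y_0-\ep\,q_i^{-1}y_i-\eta\,y_j+\ep\eta\,s_ky_k,\\
u_k^{\ep\eta}&=-\bigl(b_0+\ep\,b_i+\eta\,q_jb_j+\ep\eta\,s_ib_k\bigr).
\end{aligned}
\end{equation}
For $w=0$ this is the base point.

\begin{lemma}\label{lem:curve}
For small $w\geq0$, the data \eqref{eq:curve} define a continuous path $\psi(w)$ in $\cC(\cG_*)$. If $w>0$, then $\psi(w)$ is not in the image of $\varphi$.
\end{lemma}

\begin{proof}
For the edges of order $2$, we compute
\[
\alpha_k^{\ep\eta}(u_i^{\eta\zeta})=\ep\eta\zeta\,(q_i^{-1}s_j-q_ks_k)=0,\qquad
\alpha_i^{\eta\zeta}(u_k^{\ep\eta})=\ep\eta\zeta\,(s_i-s_i)=0.
\]
For facets of the same type,
\[
\alpha_k^{\ep\eta}(u_k^{\ep'\eta'})=-1+\ep\ep'q_i^{-1}+\eta\eta'q_j-\ep\ep'\eta\eta's_is_k.
\]
So the matrix of values $\alpha(u)$ for the pair $E_l^\eta$ has diagonal entries $\delta+\rho$ and off-diagonal entries $\delta-\rho$, where for $l=1,2,3$ the ratio $\delta/\rho$ is
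\[
\frac{q_1-1}{q_3^{-1}-w}=3-2\sqrt2,\qquad
\frac{q_3^{-1}-q_1}{1-w}=3-2\sqrt2,\qquad
\frac{q_3^{-1}-1}{q_1-w}=\frac13.
\]
These ratios do not depend on $w$. Hence (V3) holds along the path, which therefore lies in $\Dt(\cG_*)$.

For $w>0$ we have $s_k\neq0$, so the four functionals of type $k$ in \eqref{eq:curve} are linearly independent. In \eqref{eq:family} they are dependent. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
By Lemma~\ref{lem:hyperbolic}, only the assertion about $\cC(\cG_*)$ remains. Suppose that the hyperbolic point $\varphi(1,1,1)=\psi(0)$ has an open neighborhood $\mathcal U$ which is a topological manifold. We may take $\mathcal U$ connected. Choose a small open ball $B\subset\R^3$ around $(1,1,1)$ with $\varphi(B)\subset\mathcal U$.

By Lemma~\ref{lem:nostress} and Proposition~\ref{prop:local}, some point of $\varphi(B)$ has a neighborhood in $\cC(\cG_*)$ homeomorphic to $\R^3$. Thus $\dim\mathcal U=3$. Since $\varphi$ is continuous and injective, invariance of domain shows that $\varphi(B)$ is open in $\mathcal U$. Then $\psi(w)\in\varphi(B)$ for small $w>0$, contrary to Lemma~\ref{lem:curve}.
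\end{proof}

\end{document}
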